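\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{Re}
\DeclareMathOperator{\Im}{Im}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\C}{\mathbb C}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A mountain pass formula for the motherbody of arbitrarily located point charges on a sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the logarithmic equilibrium measure on the sphere in the field of $r+1$ positive point charges with arbitrary positions and strengths. We prove that its support, the droplet, always has a motherbody that is carried by finitely many analytic arcs and whose Stieltjes transform is algebraic of degree at most $r+1$. Earlier constructions covered two charges, or equal charges at the vertices of a regular polygon.

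The potential of the motherbody is given by a mountain pass formula. The same formula gives the exact exponential rate at which the density of the associated Coulomb gas approaches its bulk value. If the complement of the droplet is connected, then the motherbody is also the limiting distribution of the zeros of the planar orthogonal polynomials.
\end{abstract}

\section{Introduction}

\subsection{Point charges on the sphere}

Let $p_0,\ldots,p_r$, with $r\ge1$, be distinct points of the unit sphere $\Sph\subset\mathbb R^3$, and place a charge $a_j>0$ at $p_j$. We write
\[
\cP=\{p_0,\ldots,p_r\},\qquad \sigma=\sum_{j=0}^r a_j\delta_{p_j},\qquad
U^\nu(x)=\int\log\frac1{\|x-y\|}\,d\nu(y).
\]
A unit of free charge settles in the field of $\sigma$ according to the unique probability measure $\mu$ for which, with some constant $\ell$,
\begin{equation}\label{eq:frostman}
U^\mu+U^\sigma\ge\ell\quad\text{on }\Sph,\qquad\text{with equality on } D=\supp(\mu).
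\end{equation}
The set $D$ is the droplet. We denote its interior by $D^\circ$ and its complement by $Q$, so that $\cP\subset Q$. If $\lambda$ is normalized area measure and $\lambda_E$ its restriction to a set $E$, then
\begin{equation}\label{eq:mu}
\mu=\frac1t\lambda_D,\qquad t=\frac1{1+a_0+\cdots+a_r},
\end{equation}
see \cite[section 1.1]{CK22} and \cite{CK19,LD}. We put $b_j=ta_j$, so that $t+\sum_j b_j=1$.

Following \cite{CK22}, we call a probability measure $\sigma^*$ on a system of curves a motherbody for $D$ if there is a constant $\ell^*$ with
\begin{equation}\label{eq:mother}
U^{\sigma^*}\ge U^\mu+\ell^*\quad\text{on }\Sph,\qquad\text{with equality on }Q.
\end{equation}
Our goal is to construct a motherbody with an algebraic Stieltjes transform for every $\sigma$. This is Theorem \ref{thm:main}. It needs no symmetry, and no assumption on the topology of $D$ or on the smoothness of its boundary.

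\subsection{Earlier work}

For small charges, $Q$ is a union of disjoint spherical caps \cite{BDSW}. Legg and Dragnev \cite{LD} proved that in general it projects onto a union of quadrature domains.

Criado del Rey and Kuijlaars found a motherbody for two equal charges in \cite{CK19}. The main result of their paper \cite[Theorem 2.11]{CK22}, which is the one that we extend, does this for $r+1$ equal charges at the vertices of a regular polygon. There the symmetry tells in advance that the motherbody should lie on $r+1$ meridians, and it is obtained from a vector equilibrium problem on half-lines. Byun, Forrester, Kuijlaars and Lahiry \cite{BFKL} treated two unequal charges with a simply connected droplet. Their motherbody lies on a trajectory of a quadratic differential, and a Riemann--Hilbert analysis shows that it attracts the zeros of the planar orthogonal polynomials.

For the Gaussian potential in the plane there are results of the same kind for one charge \cite{BBLM} and for two symmetric charges \cite{KKL}. Lee and Yang \cite{LY} allow any number of charges, but these are microscopic and do not change the droplet. The general question of when an algebraic function is the Stieltjes transform of a positive measure on finitely many curves is discussed in \cite{BS}.

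Without symmetry the curves are unknown, and the natural Riemann surface has $r+1$ sheets. We therefore do not look for the curves. We write down the potential directly, and we get the positivity of the measure from a limit of Bergman kernels.

\subsection{Stereographic projection}

We identify $\Sph$ with $\C\cup\{\infty\}$ by stereographic projection. The problem is rotation invariant, so we may choose which point goes to $\infty$. The antipode of $z$ is $z^\dagger=-1/\bar z$. We put $\phi(z)=\log(1+|z|^2)$ and
\begin{equation}\label{eq:c}
c(z,w)=\log\frac4{\|w-z^\dagger\|^2}=\phi(z)+\phi(w)-\log|1+\bar zw|^2 .
\end{equation}
This is an increasing function of $\|z-w\|$, with $c(z,z)=0$ and $c(z,z^\dagger)=+\infty$.

We use the conformally invariant operator $Lf=\frac1{4\pi}\Delta f\,dA$ in the sense of distributions, where $dA$ is planar area. Then
\begin{equation}\label{eq:L}
L\phi=\lambda=\frac{dA}{\pi(1+|z|^2)^2}\quad\text{on }\C,\qquad
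L(2U^\nu)=\nu(\Sph)\lambda-\nu\quad\text{on }\Sph .
\end{equation}

\section{Statement of results}

\subsection{The mountain pass function}

By \eqref{eq:frostman} the function
\[
v=2t\left(U^\mu+U^\sigma-\ell\right)
\]
is non-negative and vanishes on $D$. It is $C^1$ away from $\cP$, since $\mu$ has a bounded density. For $z\in\Sph$ we consider
\[
H_z(w)=c(z,w)-v(w).
\]
From \eqref{eq:mu} and \eqref{eq:L} we get
\begin{equation}\label{eq:LH}
Lv=\lambda_Q-t\sigma,\qquad LH_z=\lambda_D+t\sigma-\delta_{z^\dagger}.
\end{equation}
The function $H_z$ is continuous from $\Sph$ to $[-\infty,\infty]$. It equals $-\infty$ on $\cP\setminus\{z^\dagger\}$ and $+\infty$ at $z^\dagger$, and it is $C^1$ elsewhere. This also holds if $z^\dagger\in\cP$, because $b_j<1$.

\begin{definition}\label{def:u}
The mountain pass function is
\begin{equation}\label{eq:u}
u(z)=\max\Big\{0,\ \inf_\gamma\,\max_{w\in\gamma}H_z(w)\Big\},\qquad z\in\Sph,
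\end{equation}
where $\gamma$ runs over all paths from $z$ to a point of $\cP$.
\end{definition}

A point $z\in D^\circ$ is the bottom of a valley of $H_z$. If this valley is filled with water, then $u(z)$ is the level at which the water starts to run off to one of the charges.

\subsection{The density of the Coulomb gas}

Let $n_j=n_j(N)>0$ be such that
\begin{equation}\label{eq:nj}
\lim_{N\to\infty}\frac{n_j}N=a_j,\qquad\text{and put}\quad M=N+\sum_{j=0}^r n_j .
\end{equation}
Then $N/M\to t$ and $n_j/M\to b_j$. Consider $N+1$ random points on $\Sph$ with joint density proportional to
\begin{equation}\label{eq:gas}
\prod_{0\le i<k\le N}\|x_i-x_k\|^2\ \prod_{i=0}^N\prod_{j=0}^r\|x_i-p_j\|^{2n_j}.
\end{equation}
Let $\rho_N$ be the one-point density, so that $\int_E\rho_N\,d\lambda$ is the expected number of points in $E$.

\begin{theorem}\label{thm:rate}
Suppose that the $n_j$ are integers. Then for every $z\in\Sph$,
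\begin{equation}\label{eq:rate}
\lim_{N\to\infty}\frac1M\log\left(1-\frac{\rho_N(z)}{M+1}\right)=-u(z).
\end{equation}
The function $u$ is continuous, and it is positive exactly on $D^\circ$.
\end{theorem}

Theorem \ref{thm:rate} is proved in section \ref{sec:rate}. Exponentially small corrections in the bulk are familiar, see for example \cite{LR}. The point of \eqref{eq:rate} is the exact rate, since it implies that $\phi-u$ is subharmonic.

\subsection{The motherbody}

The following is our main result. An analytic arc is not required to be analytic at its endpoints.

\begin{theorem}\label{thm:main}
For any distinct points $p_0,\ldots,p_r$ and any $a_0,\ldots,a_r>0$ the following hold.
\begin{enumerate}
\item[\rm(a)] $\sigma^*=\mu-t^{-1}Lu$ is a probability measure, and for some constant $\ell^*$,
\begin{equation}\label{eq:pot}
U^{\sigma^*}=U^\mu+\ell^*+\frac u{2t}\qquad\text{on }\Sph .
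\end{equation}
Thus \eqref{eq:mother} holds, with strict inequality on $D^\circ$.
\item[\rm(b)] The support of $\sigma^*$ is a finite union of analytic arcs in $D$, and it contains at most finitely many points of $\partial D$. There are no atoms. Away from a finite set, $\sigma^*$ has the positive real analytic density
\begin{equation}\label{eq:density}
\frac{d\sigma^*}{ds}(z)=\frac1{2\pi t}\,\frac{\|w_+-w_-\|}{\|w_+-z^\dagger\|\,\|w_--z^\dagger\|}
\end{equation}
with respect to spherical arclength on its support, where $w_\pm$ are two critical points of $H_z$ at level $u(z)$.
\item[\rm(c)] Project from a point of $D^\circ$. There is a polynomial $R$ of degree $r+1$ in each of its two variables such that $R(z,\bar z)=0$ on $\partial D$, and such that
\[
\Psi(z)=t\int\frac{d\sigma^*(x)}{z-x}+\sum_{j=0}^r\frac{b_j}{z-p_j}
\]
satisfies, on $\C\setminus(\supp(\sigma^*)\cup\cP)$, the algebraic equation
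\begin{equation}\label{eq:curve}
(1-z\Psi)^{r+1}R\left(z,\frac{\Psi}{1-z\Psi}\right)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

Theorem \ref{thm:main} is proved in section \ref{sec:main}.

\begin{remark}
Skeletons have been built before by choosing among finitely many continuations of a potential, for convex polyhedra in \cite{Gu98} and for electrostatic skeletons of polygons in \cite{LuRa,Hu}. Potentials given by the value at a selected saddle point appear in the work of B\o gvad, H\"agg and Shapiro \cite{BHS,HS} on repeated derivatives of powers of a polynomial. These constructions are the closest relatives of \eqref{eq:u} that we know.
\end{remark}

\subsection{Symmetric configurations}

Let $V_j$ be the open set of points of $\Sph$ that are closer to $p_j$ than to any other charge, and let $\mathcal E=\Sph\setminus\bigcup_jV_j$.

\begin{theorem}\label{thm:sym}
Suppose that all $a_j$ are equal and that $\cP$ is an orbit of a finite group generated by reflections of $\Sph$. Then $\supp(\sigma^*)\subset\mathcal E$, and $\sigma^*$ is the only probability measure on $\mathcal E$ that satisfies \eqref{eq:mother}.
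\end{theorem}

Theorem \ref{thm:sym} is proved in section \ref{sec:sym}. For a regular polygon on a circle of latitude, $\mathcal E$ consists of the $r+1$ meridians used in \cite{CK22}. Hence $\sigma^*$ is the motherbody of \cite[Theorem 2.11]{CK22} in that case. The theorem also applies to the vertices of the Platonic solids and of regular prisms.

\begin{remark}
Gustafsson's definition \cite{Gu98} asks for more than that of \cite{CK22}, namely that every component of $\Sph\setminus\supp(\sigma^*)$ meets $Q$. This holds in the setting of Theorem \ref{thm:sym}, but we do not claim it in general. Nor do we extend the vector equilibrium problem of \cite{CK22}, or the monotonicity of $t\sigma^*$ in $t$ that is derived from it.
\end{remark}

\subsection{Zeros of orthogonal polynomials}

Take $p_0=\infty$, as in \cite{BFKL}, and let the $n_j$ in \eqref{eq:nj} be real numbers. Let $P_N$ be the orthonormal polynomial of degree $N$ for the measure
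\begin{equation}\label{eq:weight}
d\omega_N(z)=\frac{\prod_{j=1}^r|z-p_j|^{2n_j}}{(1+|z|^2)^{M}}\,d\lambda(z).
\end{equation}

\begin{theorem}\label{thm:zeros}
If $Q$ is connected, then $\frac1N\sum_{P_N(x)=0}\delta_x$ converges weakly to $\sigma^*$ as $N\to\infty$. Zeros are counted with multiplicity.
\end{theorem}

Theorem \ref{thm:zeros} is proved in section \ref{sec:zeros}. For $r=1$ the limit of the zeros was found in \cite{BFKL}, together with strong asymptotics that we do not obtain. It follows that $\sigma^*$ agrees with the motherbody of \cite{BFKL} as well.

The droplet in Theorem \ref{thm:zeros} may have several components, so the two interval case of \cite{CK22} is included. The assumption on $Q$ cannot be dropped: for $r=1$ and $p_1=0$, all zeros of $P_N$ are at $0\notin D$.

\section{Proof of Theorem \ref{thm:rate}}\label{sec:rate}

\subsection{Properties of $u$}

We begin with two observations. First, every component of $Q$ contains a charge. Otherwise $v$ would be strictly subharmonic there with zero boundary values, and hence negative. So $H_z$, which is harmonic in $Q\setminus(\cP\cup\{z^\dagger\})$, is not constant on any open subset of $Q$.

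Second, $\nabla v=0$ wherever $v=0$, and the only critical point of $c(z,\cdot)$ is $z$. Therefore
\begin{equation}\label{eq:crit}
\nabla H_z(w)=0\ \text{ and }\ v(w)=0\quad\Longrightarrow\quad w=z .
\end{equation}
Together they show that
\begin{equation}\label{eq:min}
H_z\text{ has a finite local minimum at }w\quad\Longrightarrow\quad w=z\in D .
\end{equation}

\begin{lemma}\label{lem:cont}
\begin{enumerate}
\item[\rm(a)] For every $C>0$ there is $\delta>0$ such that, for all $z$, a connected subset of $\{H_z\le C\}$ that contains $z$ has distance at least $\delta$ from $z^\dagger$.
\item[\rm(b)] $u$ is bounded and continuous.
\item[\rm(c)] $u(z)>0$ if and only if $z\in D^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Given $z_0$, take a small circle around $z_0^\dagger$ on which $H_{z_0}>C+1$. For $z$ close to $z_0$ we have $H_z>C$ on this circle, and it separates $z$ from a fixed neighborhood of $z_0^\dagger$. This proves (a) near $z_0$, and compactness does the rest.

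(b) Geodesic paths give $u(z)\le\min_jc(z,p_j)$, which is bounded since $r\ge1$. By (a), a path $\gamma$ from $z$ to $\cP$ with $\max_\gamma H_z\le u(z)+1$ keeps a fixed distance $\delta$ from $z^\dagger$. If $\|z'-z\|<\delta/2$, then $H_{z'}\le H_z+C'\|z'-z\|$ on $\gamma$, with $C'$ depending only on $\delta$. On the geodesic from $z'$ to $z$ we have $H_{z'}\le c(z',z)\le C'\|z'-z\|$. Joining the two paths gives $u(z')\le u(z)+C'\|z'-z\|$.

(c) If $z\in D^\circ$, then $H_z=c(z,\cdot)$ near $z$, and so $u(z)>0$. Conversely, let $u(z)>0$. The component of $\{H_z<u(z)\}$ that contains $z$ has no charge in it, so $H_z$ has a finite minimum there. Then $z\in D$ by \eqref{eq:min}. As $\{u>0\}$ is open, it lies in $D^\circ$.
\end{proof}

For $z\in D^\circ$, let $B_z$ be the component of $\{H_z<u(z)\}$ that contains $z$, and let $A_z$ be the union of the other components. We call a point of $\overline{A_z}\cap\overline{B_z}$ a \emph{pass} for $z$.

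\begin{lemma}\label{lem:pass}
Let $z\in D^\circ$ and $\alpha=u(z)$.
\begin{enumerate}
\item[\rm(a)] $B_z$ contains the cap $\{c(z,\cdot)<\alpha\}$, and $\overline{B_z}$ is disjoint from $\cP\cup\{z^\dagger\}$. Every component of $A_z$ contains a charge.
\item[\rm(b)] $\{H_z\le\alpha\}=\overline{A_z}\cup\overline{B_z}$.
\item[\rm(c)] There is at least one pass. Every pass $w$ is a critical point of $H_z$ with $H_z(w)=\alpha$ and $v(w)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The cap lies in $B_z$ since $v\ge0$. There is no charge in $B_z$ by \eqref{eq:u}, and $H_z=\alpha$ is finite on $\partial B_z$. A component of $A_z$ without a charge would contain a finite local minimum, contrary to \eqref{eq:min}.

(b) A point at level $\alpha$ outside the closure of $\{H_z<\alpha\}$ would be a local minimum different from $z$.

(c) If $\overline{A_z}$ and $\overline{B_z}$ were disjoint, they would have disjoint open neighborhoods. By (b) and compactness, these cover $\{H_z\le\alpha+\eps\}$ for some $\eps>0$. But this set contains a path from $z\in B_z$ to a charge in $A_z$, a contradiction. So a pass $w$ exists, and clearly $H_z(w)=\alpha$. If $\nabla H_z(w)\neq0$, then $\{H_z<\alpha\}$ meets a suitable neighborhood of $w$ in a connected set, which cannot meet both $A_z$ and $B_z$. Finally, $v(w)>0$ by \eqref{eq:crit}.
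\end{proof}

\subsection{A Bernstein--Walsh inequality}

For $\beta=(\beta_0,\ldots,\beta_r)$ close to $b=(b_0,\ldots,b_r)$ we put
\[
v_\beta=2\Big(1-\sum_j\beta_j\Big)U^\mu+2\sum_j\beta_jU^{\delta_{p_j}}-2t\ell .
\]
Then $v_b=v$, and $\phi-v_\beta$ is subharmonic in $\C$ by \eqref{eq:L}. As $\beta\to b$,
\begin{equation}\label{eq:vbeta}
\min(v_\beta,C)\to\min(v,C)\quad\text{uniformly on $\Sph$, for every $C$}.
\end{equation}
In particular $v_\beta\to v$ locally uniformly off $\cP$, and $v_\beta\ge-o(1)$ on $\Sph$.

\begin{lemma}\label{lem:BW}
Let $\Lambda=-2U^\nu+\mathrm{const}$, where $\nu$ is a probability measure with $\nu\ge\sum_j\beta_j\delta_{p_j}$. Then
\[
\Lambda\le-v_\beta+\max_D\Lambda+\max_Dv_\beta\qquad\text{on }\Sph .
\]
\end{lemma}

\begin{proof}
The terms $\beta_jU^{\delta_{p_j}}$ cancel in $\Lambda+v_\beta$. What remains is upper semicontinuous on $\Sph$, and subharmonic in $Q$ by \eqref{eq:L}. So it attains its maximum on $D$.
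\end{proof}

\subsection{Reformulation}

We use the norm $\|g\|^2=(M+1)\int|g|^2e^{-M\phi}d\lambda$. The monomials $w^k$, $0\le k\le M$, are orthogonal with $\|w^k\|^2=\binom Mk^{-1}$. Hence the space of polynomials of degree at most $M$ has the reproducing kernel $(1+\bar zw)^M$. We say that such a polynomial $g$ has a zero of order $M-\deg g$ at $\infty$.

Let $\mathcal H$ be the subspace of polynomials with a zero of order at least $n_j$ at $p_j$ for every $j$. It has dimension $N+1$, and \eqref{eq:gas} is proportional to $|\det[g_k(x_i)]|^2\prod_ie^{-M\phi(x_i)}$ for an orthonormal basis $(g_k)$ of $\mathcal H$. Thus $\rho_N=(M+1)e^{-M\phi}\sum_k|g_k|^2$, and
\begin{equation}\label{eq:dN}
d_N(z):=1-\frac{\rho_N(z)}{M+1}=e^{-M\phi(z)}\sum_k|e_k(z)|^2,
\end{equation}
where $(e_k)$ is an orthonormal basis of $\mathcal H^\perp$.

It suffices to prove \eqref{eq:rate} at $z=0$, as we may rotate the sphere. Then $H_0=\phi-v$, the reproducing kernel is the constant $1$, and
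\[
d_N:=d_N(0)=\dist(1,\mathcal H)^2 .
\]

\subsection{The upper bound}

We cut off the kernel and correct it by solving a $\bar\partial$-equation, as is customary for Bergman kernels \cite{AHM,Be}. H\"ormander's theorem \cite[Theorem 4.4.2]{Ho1} says that, for $\psi$ subharmonic in $\C$, the equation $\bar\partial\eta=f$ has a solution with
\[
\int|\eta|^2e^{-\psi}(1+|w|^2)^{-2}dA\le\int|f|^2e^{-\psi}dA,
\]
provided that the right-hand side is finite.

Since $d_N\le1$, we may assume that $u(0)>0$. Let $0<\alpha'<u(0)$. Take a smooth $\chi$ with compact support in $B_0$, with $0\le\chi\le1$, and with $\chi=1$ near the compact set $B_0\cap\{H_0\le\alpha'\}$. We use $\psi=M(\phi-v_\beta)$ with $\beta_j=n_j/M$. On the support of $\bar\partial\chi$ we have $\psi/M\to H_0>\alpha'$ uniformly. So there is $\eta$ with $\bar\partial\eta=\bar\partial\chi$ and
\begin{equation}\label{eq:eta}
\int|\eta|^2e^{-M\phi}e^{Mv_\beta}\,d\lambda\le e^{-M\alpha'+o(M)} .
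\end{equation}

The function $g=\chi-\eta$ is entire, and it equals $-\eta$ near $\cP\cup\{\infty\}$. Since $e^{Mv_\beta}$ is comparable to $\prod_j\|w-p_j\|^{-2n_j}$, the finiteness of \eqref{eq:eta} forces $g$ to be a polynomial in $\mathcal H$. From \eqref{eq:vbeta} and \eqref{eq:eta} we get $\|\eta\|^2\le e^{-M\alpha'+o(M)}$. By Lemma \ref{lem:pass}(a) we have $\chi=1$ on $\{\phi\le\alpha'\}$, so $\|1-\chi\|^2\le(M+1)e^{-M\alpha'}$. Hence
\[
d_N\le\|1-g\|^2\le e^{-M\alpha'+o(M)},
\]
and $\limsup\frac1M\log d_N\le-u(0)$ follows.

\subsection{The lower bound}

Now let $g$ be the orthogonal projection of $1$ onto $\mathcal H$. Then $\|1-g\|^2=d_N$ and $g(0)=1-d_N$. The derivative $g'$ inherits both the smallness of $1-g$ and the zeros of $g$. This use of the derivative is suggested by the potential theoretic proof of Nevanlinna's second main theorem \cite{ES}.

If $g'\equiv0$, then $g\equiv0$ and $d_N=1$, so assume otherwise. The Cauchy--Schwarz inequality for the coefficients of $1-g$ gives
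\[
|g'(w)|^2\le d_N\sum_{k=1}^Mk^2\binom Mk|w|^{2k-2}\le M^2d_N\,e^{M\phi(w)} .
\]
We have $\frac1M\log|g'|^2-\phi=-2U^\nu+\text{const}$, where $\nu$ has mass $1/M$ at each zero of $g'$, including those at $\infty$. So Lemma \ref{lem:BW} applies with $\beta_j=(n_j-1)/M$, and
\begin{equation}\label{eq:gprime}
|g'|^2\le d_N\,e^{M(\phi-v_\beta)+o(M)}\qquad\text{uniformly on }\C .
\end{equation}

Let $\eps>0$. By \eqref{eq:u}, the open set $\{H_0<u(0)+\eps\}\subset\C$ contains a polygonal path $\gamma$ from $0$ to some $p_j$. Since $\phi$ is bounded on $\gamma$, \eqref{eq:vbeta} gives $\phi-v_\beta\le u(0)+\eps+o(1)$ there. As $g(p_j)=0$, we find from \eqref{eq:gprime} that
\[
1-d_N=\left|\int_\gamma g'(w)\,dw\right|\le\sqrt{d_N}\,e^{M(u(0)+\eps)/2+o(M)} .
\]
So either $d_N\ge\frac12$ or $d_N\ge e^{-M(u(0)+\eps)+o(M)}$. This proves \eqref{eq:rate}, and Lemma \ref{lem:cont} contains the other statements of Theorem \ref{thm:rate}. \qed

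\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{The Schwarz function}\label{subsec:schwarz}

Put $S=\partial(\phi-v)$ and $T(w)=S(w)/(1-wS(w))$. By \eqref{eq:LH}, $S$ is meromorphic in $Q\cap\C$ with simple poles at the charges. It is continuous on $\C\setminus\cP$. Wherever $v=0$ we have $S(w)=\bar w/(1+|w|^2)$ and $T(w)=\bar w$. Thus $S$ is the spherical Schwarz function of \cite{CK19,CK22}, and $T$ is the usual one. From \eqref{eq:c},
\begin{equation}\label{eq:dH}
\partial H_z(w)=S(w)-\frac{\bar z}{1+\bar zw}.
\end{equation}
Hence, for $z\in\C$ and $w\in Q\cap\C$ with $w\ne z^\dagger$,
\begin{equation}\label{eq:Tz}
w\text{ is a critical point of }H_z\quad\Longleftrightarrow\quad T(w)=\bar z .
\end{equation}
Here we note that $T(p_j)=\bar z$ only if $p_j=z^\dagger$. At a critical point,
\begin{equation}\label{eq:hess}
\partial^2H_z=S'+S^2=\frac{T'(w)}{(1+\bar zw)^2}.
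\end{equation}

A bounded domain $G$ is a quadrature domain of order $d$ if it carries a meromorphic function with $d$ poles and continuous boundary values $\bar w$. This function is unique. We need two known results.
\begin{itemize}
\item $\partial D$ has zero area, so that $D^\circ\neq\emptyset$. If $\infty\in D^\circ$, then the components of $Q$ are quadrature domains whose orders add up to $r+1$ \cite{LD}.
\item For a quadrature domain $G$ of order $d$ with Schwarz function $T$ there is a polynomial $R_G(w,\zeta)=\sum_{j,k=0}^dc_{jk}w^j\zeta^k$, with $c_{jk}=\overline{c_{kj}}$ and $c_{dd}\ne0$, such that $R_G(w,T(w))=0$ in $G$. The set $\{R_G(w,\bar w)=0\}$ is the union of $\partial G$ and a finite set \cite{AS,Gu83}.
\end{itemize}

For the rest of this section we take $\infty\in D^\circ$, and we let $R$ be the product of the $R_G$ over the components of $Q$. Then $D^\circ$ is semi-algebraic. By \eqref{eq:Tz} and the symmetry of the coefficients,
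\begin{equation}\label{eq:Rzw}
R(z,\bar w)=0\qquad\text{for every critical point $w\in Q$ of }H_z .
\end{equation}
A zero $w$ of $v$ in a component $G$ satisfies $R_G(w,\bar w)=0$. So $v$ has only finitely many zeros in $Q$.

\subsection{Local structure of $u$}

Let $z_0\in\Sph$. We may choose the projection so that $z_0\neq\infty$.

\begin{lemma}\label{lem:local}
A small disk around $z_0$ is divided into sectors by finitely many analytic arcs that start at $z_0$ and are otherwise disjoint, in such a way that the following hold.
\begin{enumerate}
\item[\rm(a)] Each sector lies in $Q$ or in $D^\circ$. Apart from $z_0$, each arc lies in $Q$, in $D^\circ$, or in $\partial D$.
\item[\rm(b)] In a sector in $D^\circ$, every $z$ has exactly one pass $w(z)$, and it is a non-degenerate critical point of $H_z$.
\item[\rm(c)] In such a sector $\phi-u$ is the real part of a convergent power series in $(z-z_0)^{1/k}$ for some $k$, and
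\begin{equation}\label{eq:du}
\partial(\phi-u)(z)=\frac{\overline{w(z)}}{1+z\overline{w(z)}} .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Delta$ be a small disk around $z_0$ with a radius removed. The distinct roots $\zeta_i(z)$ of $R(z,\zeta)=0$ are holomorphic in $\Delta$, are given by convergent Puiseux series, and take different values at every point of $\Delta$. Put $w_i=\overline{\zeta_i}$.

By \eqref{eq:Rzw}, each pass $w$ for $z\in\Delta\cap D^\circ$ is one of the $w_i(z)$. It lies in the bounded set $Q$, and $|1+z\bar w|$ is bounded away from zero by Lemma \ref{lem:cont}(a),(b). After shrinking $\Delta$ we may therefore discard all $i$ except those for which $\zeta_i$ and $1/(1+z\zeta_i)$ are bounded. For these, $F_i=\zeta_i/(1+z\zeta_i)$ is a power series in $(z-z_0)^{1/k}$.

The semi-algebraic set $\Delta\cap D^\circ$ has finitely many components. For a component $E$ consider
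\[
E_i=\{z\in E\mid w_i(z)\in Q,\ T(w_i(z))=\bar z\}.
\]
This set is open, because $T$ is an open map and the roots are distinct. It is also closed in $E$. Indeed, if $w_i(z)\in\partial Q$ at a limit point $z\in E$, then the boundary values of $T$ give $z=w_i(z)\in\partial Q$, which is false. So $E_i$ is empty or equal to $E$.

If $E_i=E$, then $w_i(z)$ is a critical point of $H_z$ throughout $E$. The chain rule and \eqref{eq:c} give $\partial_z\left[\phi(z)-H_z(w_i(z))\right]=F_i(z)$, and thus
\begin{equation}\label{eq:gi}
\phi(z)-H_z(w_i(z))=2\Re\int_{z_0}^zF_i(s)\,ds+\text{const},\qquad z\in E .
\end{equation}
Let $g_1,\ldots,g_m$ be the distinct functions on $\Delta$ that occur on the right of \eqref{eq:gi}. By Lemma \ref{lem:pass}(c), at each point of $\Delta\cap D^\circ$ the function $\phi-u$ takes one of the values $g_1,\ldots,g_m$.

Each difference $g_l-g_{l'}$, $l\ne l'$, is a non-zero harmonic function of $(z-z_0)^{1/k}$ near $0$. Close to $z_0$, its zero set therefore consists of finitely many arcs $\arg(z-z_0)=\theta(|z-z_0|)$, with $\theta$ a convergent Puiseux series. The same is true for $\partial D$ and for the removed radius. In a smaller disk any two of these arcs coincide or meet only at $z_0$. They are the arcs of the lemma, and (a) holds.

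In a sector in $D^\circ$ the $g_l$ take distinct values, so the continuous function $\phi-u$ agrees with one of them throughout. Different indices $i$ give different $F_i$, and hence different functions in \eqref{eq:gi}. So the pass is unique and is given by a single $w_i$, and (c) follows. Differentiating $T(w_i(z))=\bar z$ shows that $T'(w_i(z))\ne0$. The pass is then non-degenerate by \eqref{eq:hess}.
\end{proof}

\subsection{Proof of part (a)}

By \eqref{eq:dN}, the functions $\phi+\frac1M\log d_N$ are subharmonic and at most $\phi$. By Theorem \ref{thm:rate} they converge pointwise to the continuous function $\phi-u$. Fatou's lemma shows that the limit satisfies the sub-mean value inequality. This holds for every choice of projection, so $\lambda-Lu$ is a positive measure on $\Sph$.

In the sectors of Lemma \ref{lem:local} this measure agrees with $\lambda_Q$, since $u=0$ in $Q$ and $\phi-u$ is harmonic in the other sectors. The arcs have zero area. Therefore
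\[
t\sigma^*=\lambda_D-Lu=(\lambda-Lu)-\lambda_Q
\]
is locally the restriction of $\lambda-Lu$ to the arcs, and it is positive. Its mass is $\lambda(D)=t$. By \eqref{eq:L} the function $u-2t(U^{\sigma^*}-U^\mu)$ is annihilated by $L$, and so \eqref{eq:pot} holds almost everywhere. It then holds everywhere, as both sides become superharmonic when $\phi/2$ is subtracted. \qed

\subsection{Proof of part (b)}

The potential \eqref{eq:pot} is bounded, so there are no atoms. Clearly $\sigma^*=0$ on $Q$. Consider an arc of Lemma \ref{lem:local}, without the point $z_0$. From each side $u$ is smooth up to the arc. On the arc, $Lu=-t\sigma^*$ has density $\frac1{4\pi}$ times the sum of the two normal derivatives of $u$, both taken away from the arc.

If the arc lies in $\partial D$, then $u\ge0$ vanishes on it and this sum is non-negative. Since $\sigma^*\ge0$, the arc carries no mass.

If the arc lies in $D^\circ$, let $w_\pm$ be the limits of the pass from its two sides. They are critical points of $H_z$ at level $u(z)$. The tangential derivative of $u$ has no jump, so \eqref{eq:du} gives
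\[
t\,d\sigma^*=\frac1{2\pi}\left|\frac{\overline{w_+}}{1+z\overline{w_+}}-\frac{\overline{w_-}}{1+z\overline{w_-}}\right||dz| .
\]
This is \eqref{eq:density}, since $ds=2|dz|/(1+|z|^2)$. The difference between the bars is a Puiseux series. In a small disk it vanishes either identically or nowhere on the arc. Covering $\Sph$ by finitely many such disks, we obtain part (b). \qed

\subsection{Proof of part (c)}

By \eqref{eq:pot} we have $u+v=2t(U^{\sigma^*}+U^\sigma)+\text{const}$, so $\Psi=\partial(\phi-u-v)$. In $Q$ this gives $\Psi/(1-z\Psi)=T(z)$. In the sectors in $D^\circ$ it gives $\Psi/(1-z\Psi)=\overline{w(z)}$, by \eqref{eq:du}. Now \eqref{eq:curve} follows on a dense set from $R(z,T(z))=0$ and \eqref{eq:Rzw}, and on all of $\C\setminus(\supp(\sigma^*)\cup\cP)$ by continuity. \qed

\section{Proof of Theorem \ref{thm:sym}}\label{sec:sym}

The function $v$ is invariant under the group, by uniqueness of $\mu$. The mirrors cut $\Sph$ into chambers, and a closed chamber $K$ meets every orbit exactly once \cite[section 1.12]{Hum}. The resulting map $\tau:\Sph\to K$ is continuous. Reflection in a mirror that separates $w$ from $z$ brings $w$ closer to $z$, and so
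\begin{equation}\label{eq:fold}
\|z-\tau(w)\|\le\|z-w\|,\qquad z\in K,\ w\in\Sph .
\end{equation}
In particular $K\subset\overline{V_j}$, where $p_j$ is the charge in $K$. Thus $\overline{V_j}$ is a union of chambers. It is a convex spherical polygon, a lune or a hemisphere, and its sides lie on mirrors.

Fix $z\in V_j\cap D^\circ$, and note that $z^\dagger\notin\overline{V_j}$.

\subsection{Location of a pass}

Take a chamber with $z\in K\subset\overline{V_j}$. By \eqref{eq:fold} we have $H_z\circ\tau\le H_z$. So $\tau$ maps each component of $\{H_z<u(z)\}$ into a component. Since $\tau(z)=z$ we get $\tau(B_z)\subset B_z$. Since $\tau(\cP)=\{p_j\}$, Lemma \ref{lem:pass}(a) gives $\tau(A_z)\subset A_z$. Hence $\tau$ maps passes to passes, and there is a pass in $\overline{V_j}$.

\subsection{Counting critical points}

Every point of $\partial V_j$ lies on a mirror that does not contain $z$. The derivative of $v$ normal to this mirror is zero, while that of $c(z,\cdot)$ is not. So the vector fields $\nabla(c(z,\cdot)-sv)$, $0\le s\le1$, do not vanish on $\partial V_j$. In the projection with $z=0$ they all have the same winding number along $\partial V_j$, and $s=0$ shows that it is $1$.

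The points $z$ and $p_j$ each have index $1$ for $\nabla H_z$. By \eqref{eq:crit} all other critical points lie in $Q$ and cannot accumulate on $D$. They are zeros of the meromorphic function \eqref{eq:dH}, and a zero of order $m$ has index $-m$. Consequently $H_z$ has exactly one critical point $w(z)$ in $\overline{V_j}\cap Q$. It lies in $V_j$, it is non-degenerate, and it must be a pass.

By the implicit function theorem $u(z)=H_z(w(z))$ is smooth in $V_j\cap D^\circ$. The singular measure $\sigma^*$ therefore has no mass there. It has none on $\overline Q$ either, by Theorem \ref{thm:main}(b). Thus $\supp(\sigma^*)\subset\mathcal E$.

\subsection{Uniqueness}

Let $\nu$ be a probability measure on $\mathcal E$ that satisfies \eqref{eq:mother}. Then $U^\nu-U^{\sigma^*}$ is harmonic in each $V_j$, and it equals one and the same constant near every $p_j$. So it is constant almost everywhere, and $\nu=\sigma^*$ by \eqref{eq:L}. \qed

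\section{Proof of Theorem \ref{thm:zeros}}\label{sec:zeros}

Now $p_0=\infty$, so that $D$ is bounded. We put $\beta_j=n_j/M$ and $W(w)=\prod_{j=1}^r(w-p_j)^{n_j}$. The modulus of $W$ is single-valued. For a polynomial $q$ of degree $N$ with normalized zero counting measure $\nu_q$ we write
\begin{equation}\label{eq:Lambda}
\Lambda_q=\frac1M\log|qW|^2-\phi=-\frac{2N}MU^{\nu_q}-2\sum_{j=0}^r\beta_jU^{\delta_{p_j}}+\text{const},
\end{equation}
and $\Lambda_N=\Lambda_{P_N}$. Then $e^{M\Lambda_N}\lambda$ is a probability measure. We will show that $\Lambda_N\to-u-v$.

We use the Cauchy transform
\[
C_N(w)=\int\frac{\overline{P_N(x)}}{w-x}\,d\omega_N(x)
\]
from the $\bar\partial$-problem of Its and Takhtajan \cite{IT}. Since $(q(w)-q(x))/(w-x)$ has degree less than $N$ in $x$, orthogonality gives
\begin{equation}\label{eq:qC}
q(w)C_N(w)=\int\frac{q(x)\overline{P_N(x)}}{w-x}\,d\omega_N(x),\qquad\deg q\le N .
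\end{equation}

\subsection{Upper bounds}

\begin{lemma}\label{lem:upper}
\begin{enumerate}
\item[\rm(a)] $\Lambda_N\le-v_\beta+o(1)$ uniformly on $\Sph$.
\item[\rm(b)] $\frac1M\log|C_N/W|^2\le v-\phi+o(1)$ uniformly on compact subsets of $\C\setminus\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The function $|P_NW|^2$ is subharmonic. Averaging it over disks of radius $1/M$ gives $e^{M\Lambda_N}=O(M^2)$ on $D$. Now apply Lemma \ref{lem:BW}.

(b) Fix $x_0\in\C\setminus\cP$ and $\eps>0$. Remove from $\mu$ its part in a small disk around $x_0$, and renormalize to get a probability measure $\mu'$. As $\mu$ has a bounded density, we can achieve $|U^{\mu'}-U^\mu|<\eps$ on $\Sph$. Choose polynomials $q=q_N$ of degree $N$ with zeros in $\supp(\mu')$ such that $\nu_q\to\mu'$. By \eqref{eq:Lambda} we can normalize them so that
\[
\Lambda_q=-v_\beta+\frac{2N}M\left(U^\mu-U^{\nu_q}\right).
\]
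Since $U^{\mu'}$ is continuous, the principle of descent \cite[Theorem I.6.8]{ST} gives $U^{\nu_q}\ge U^{\mu'}-o(1)$ uniformly on $\Sph$. In a fixed neighborhood of $x_0$ we have $U^{\nu_q}\to U^{\mu'}$ uniformly. Hence
\[
\Lambda_q\le2\eps+o(1)\ \text{ on }\Sph,\qquad\Lambda_q\ge-v-2\eps-o(1)\ \text{ near }x_0 .
\]
From \eqref{eq:qC} and part (a),
\[
|q(w)C_N(w)|\le\int\frac{e^{M(\Lambda_q(x)+\Lambda_N(x))/2}}{|w-x|}\,d\lambda(x)\le e^{M\eps+o(M)} .
\]
Dividing by $|qW|$ gives $\frac1M\log|C_N/W|^2\le v-\phi+4\eps+o(1)$ near $x_0$. Part (b) follows by compactness.
\end{proof}

\subsection{The limit outside the droplet}

It is enough to show that every subsequence has a further subsequence along which the theorem holds. By Lemma \ref{lem:upper}(a), $e^{M\Lambda_N}\to0$ uniformly outside every neighborhood of the compact set $Z=\{v=0\}\subset\C$. We pass to a subsequence along which $e^{M\Lambda_N}\lambda$ converges weakly to a probability measure $\omega$ on $Z$. Then \eqref{eq:qC} with $q=P_N$ gives
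\begin{equation}\label{eq:PC}
P_N(w)C_N(w)\to F(w):=\int\frac{d\omega(x)}{w-x}\qquad\text{locally uniformly in }\C\setminus Z .
\end{equation}

By section \ref{subsec:schwarz}, $\C\setminus Z$ is $Q$ with finitely many points removed, and so it is connected. This is the only use of the assumption on $Q$. Since $wF(w)\to1$ at infinity, the zeros of $F$ are isolated. Let
\[
Q'=\{w\in\C\setminus(Z\cup\cP)\mid F(w)\ne0\},
\]
so that $Q\setminus Q'$ is countable. Writing $|P_NW|=|P_NC_N|/|C_N/W|$, we see that Lemma \ref{lem:upper}(b) gives a lower bound on $Q'$ which matches the upper bound in Lemma \ref{lem:upper}(a). Thus
\begin{equation}\label{eq:outside}
\Lambda_N\to-v\qquad\text{locally uniformly in }Q' .
\end{equation}

\subsection{The limit inside the droplet}

\begin{lemma}\label{lem:inside}
Suppose that $z\in D^\circ$ has a single pass $w_0$, which is non-degenerate and lies in $Q'$. Then $\Lambda_N(z)\to-u(z)$ along the subsequence.
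\end{lemma}

\begin{proof}
Write $\alpha=u(z)$, $A=A_z$ and $B=B_z$.

\emph{First step: branches.} The set $\{H_z>\alpha\}$ is connected, since by the maximum principle each of its components contains $z^\dagger$. Every component of $A$ has a boundary point other than $w_0$. A small disk around such a point misses $\overline B$, and it meets $\{H_z>\alpha\}$, again by the maximum principle. So the points of $\cP\cup\{z^\dagger\}$ can be joined by paths outside $\overline B$. Hence $\overline B$ lies in a simply connected domain $V\subset\C\setminus(\cP\cup\{z^\dagger\})$. On $V$ we fix holomorphic branches of $W$ and of
\[
k(w)=\frac{(1+\bar zw)^M}{(1+|z|^2)^{M/2}},
\]
and we put $f=P_NW$. Note that $|k|^2e^{-M\phi}=e^{-Mc(z,\cdot)}$.

\emph{Second step: a contour.} There is a conformal coordinate $\xi$ at $w_0$ with $H_z=\alpha+\Re\xi^2$. We take $\delta>0$ so small that $\{|\xi|\le2\delta\}$ lies in $V\cap Q'$ and misses the closed cap $\{c(z,\cdot)\le\alpha\}$. This is possible since $c(z,w_0)=\alpha+v(w_0)>\alpha$. One of the two sectors $\pm\Im\xi>|\Re\xi|$ belongs to $B$ and the other one to $A$. Say that the upper one belongs to $B$.

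Cover the compact set $\overline B\setminus\{|\xi|<\delta\}$ by finitely many disks whose closures lie in $V$ and miss both $\overline A$ and $\{|\xi|\le\delta/2\}$. Let $G$ be the union of these disks and the half-disk $\{|\xi|<\delta,\ \Im\xi>0\}$. For generic radii $\partial G$ is piecewise smooth. We have $\overline B\setminus\{w_0\}\subset G$ and $\overline G\cap\overline A=\{w_0\}$. So $H_z>\alpha$ on $\partial G\setminus\{w_0\}$, by Lemma \ref{lem:pass}(b).

By \eqref{eq:outside}, $f$ has no zeros in $\{|\xi|\le2\delta\}$ for large $N$. There we write $k/f=e^{-M\Theta_N/2}$, where $\Theta_N$ is holomorphic and
\[
\Re\Theta_N=c(z,\cdot)+\Lambda_N\to\alpha+\Re\xi^2\qquad\text{uniformly}.
\]
Hence $\Theta_N'\to2\xi$ and $\Theta_N''\to2$ uniformly for $|\xi|\le\delta$, and $\Theta_N$ has a critical point $\xi_N\to0$.

In $\partial G$ we replace the segment $[-\delta/4,\delta/4]$ by $I_N=[-\delta/4,\delta/4]+i\Im\xi_N$ and two short vertical segments. The new contour bounds an open set $G_N$. There is $\eps>0$ such that, for all large $N$, we have $H_z\ge\alpha+\eps$ on $\partial G_N\setminus I_N$, and the cap $K=\{c(z,\cdot)<\alpha+\eps\}$ lies in $G_N$.

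\emph{Third step: an identity.} Since $\bar\partial C_N\,dA=\pi\overline{P_N}\,d\omega_N$, Green's formula gives
\begin{equation}\label{eq:green}
\int_{G_N}k\bar f\,e^{-M\phi}\,d\lambda=\frac1{2\pi i}\oint_{\partial G_N}\frac{kC_N}W\,dw .
\end{equation}
The integrand on the left is $\overline{(f/k)}\,e^{-Mc(z,\cdot)}$. By the mean value property on spherical circles around $z$, its integral over $K$ has modulus
\[
\left|\frac{f(z)}{k(z)}\right|\int_Ke^{-Mc(z,\cdot)}\,d\lambda=e^{M\Lambda_N(z)/2}\,\frac{1+o(1)}{M+1}.
\]
By the Cauchy--Schwarz inequality, the integral over $G_N\setminus K$ is at most $e^{-M(\alpha+\eps)/2}$ in modulus.

On the right of \eqref{eq:green}, Lemma \ref{lem:upper}(b) gives $|kC_N/W|\le e^{-MH_z/2+o(M)}$. So $\partial G_N\setminus I_N$ contributes at most $e^{-M(\alpha+\eps)/2+o(M)}$.

On $I_N$ the integrand is $e^{-M\Theta_N/2}P_NC_N$. There $\xi=\xi_N+x$ with $x$ real, and $\Theta_N(\xi)=\Theta_N(\xi_N)+x^2(1+o(1))$ uniformly. We substitute $x=s/\sqrt M$ and use \eqref{eq:PC} and dominated convergence to obtain
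\[
\int_{I_N}\frac{kC_N}W\,dw=e^{-M\Theta_N(\xi_N)/2}\sqrt{\frac{2\pi}M}\left(F(w_0)\frac{dw}{d\xi}(0)+o(1)\right).
\]
Since $F(w_0)\ne0$, this has modulus $e^{-M\alpha/2+o(M)}$, and it dominates both error terms. Thus \eqref{eq:green} yields $\Lambda_N(z)\to-\alpha$.
\end{proof}

\subsection{End of the proof}

By Lemma \ref{lem:local}, almost every $z\in D$ has a single, non-degenerate pass. By \eqref{eq:Tz}, each point of the countable set $Q\setminus Q'$ is a pass for at most one $z$. So Lemma \ref{lem:inside} applies almost everywhere in $D$. Together with \eqref{eq:outside} it gives $\Lambda_N\to-u-v$ almost everywhere in $\C$.

The functions $\Lambda_N+\phi$ are subharmonic and locally uniformly bounded above. Such a sequence is relatively compact in $L^1_{\rm loc}$, unless a subsequence tends to $-\infty$ locally uniformly \cite[Theorem 4.1.9]{Ho2}. So the convergence holds in $L^1_{\rm loc}(\C)$. Applying $L$, and using \eqref{eq:Lambda}, \eqref{eq:LH} and Theorem \ref{thm:main}(a), we find
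\[
\frac NM\nu_{P_N}+\sum_{j=1}^r\beta_j\delta_{p_j}\to t\sigma^*+\sum_{j=1}^rb_j\delta_{p_j}
\]
as distributions on $\C$. Since $\nu_{P_N}$ and $\sigma^*$ are probability measures on $\C$, it follows that $\nu_{P_N}\to\sigma^*$ weakly. \qed

\begin{thebibliography}{99}

\bibitem{AS} D. Aharonov and H.S. Shapiro, Domains on which analytic functions satisfy quadrature identities, J. Anal. Math. 30 (1976), 39--73.

\bibitem{AHM} Y. Ameur, H. Hedenmalm and N. Makarov, Berezin transform in polynomial Bergman spaces, Comm. Pure Appl. Math. 63 (2010), 1533--1584.

\bibitem{BBLM} F. Balogh, M. Bertola, S.-Y. Lee and K.T-R McLaughlin, Strong asymptotics of the orthogonal polynomials with respect to a measure supported on the plane, Comm. Pure Appl. Math. 68 (2015), 112--172.

\bibitem{Be} R. Berman, Bergman kernels and equilibrium measures for line bundles over projective manifolds, Amer. J. Math. 131 (2009), 1485--1524.

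\bibitem{BHS} R. B\o gvad, C. H\"agg and B. Shapiro, Rodrigues' descendants of a polynomial and Boutroux curves, Constr. Approx. 59 (2024).

\bibitem{BS} R. B\o gvad and B. Shapiro, On mother body measures with algebraic Cauchy transform, Enseign. Math. 62 (2016), 117--142.

\bibitem{BDSW} J.S. Brauchart, P.D. Dragnev, E.B. Saff and R.S. Womersley, Logarithmic and Riesz equilibrium for multiple sources on the sphere: the exceptional case, arXiv:1706.09346.

\bibitem{BFKL} S.-S. Byun, P.J. Forrester, A.B.J. Kuijlaars and S. Lahiry, Orthogonal polynomials in the spherical ensemble with two insertions, arXiv:2503.15732.

\bibitem{CK19} J.G. Criado del Rey and A.B.J. Kuijlaars, An equilibrium problem on the sphere with two equal charges, arXiv:1907.04801.

\bibitem{CK22} J.G. Criado del Rey and A.B.J. Kuijlaars, A vector equilibrium problem for symmetrically located point charges on a sphere, arXiv:2008.01017.

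\bibitem{ES} A. Eremenko and M. Sodin, The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory, St. Petersburg Math. J. 3 (1992), 109--136.

\bibitem{Gu83} B. Gustafsson, Quadrature identities and the Schottky double, Acta Appl. Math. 1 (1983), 209--240.

\bibitem{Gu98} B. Gustafsson, On mother bodies of convex polyhedra, SIAM J. Math. Anal. 29 (1998), 1106--1117.

\bibitem{HS} C. H\"agg and B. Shapiro, The full shadow of a polynomial III. Semialgebraicity and reflection rigidity, arXiv:2611.36494.

\bibitem{Ho1} L. H\"ormander, An Introduction to Complex Analysis in Several Variables, 3rd ed., North-Holland, 1990.

\bibitem{Ho2} L. H\"ormander, The Analysis of Linear Partial Differential Operators I, 2nd ed., Springer, 1990.

\bibitem{Hu} L. Huang, Electrostatic skeletons and condition of strict descent, arXiv:2604.03861.

\bibitem{Hum} J.E. Humphreys, Reflection Groups and Coxeter Groups, Cambridge University Press, 1990.

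\bibitem{IT} A.R. Its and L.A. Takhtajan, Normal matrix models, $\bar\partial$-problem, and orthogonal polynomials on the complex plane, arXiv:0708.3867.

\bibitem{KKL} M. Kieburg, A.B.J. Kuijlaars and S. Lahiry, Orthogonal polynomials in the normal matrix model with two insertions, arXiv:2408.12952.

\bibitem{LR} S.-Y. Lee and R. Riser, Fine asymptotic behavior in eigenvalues of random normal matrices: ellipse case, arXiv:1501.02781.

\bibitem{LY} S.-Y. Lee and M. Yang, Strong asymptotics of planar orthogonal polynomials: Gaussian weight perturbed by finite number of point charges, Comm. Pure Appl. Math. 76 (2023), 2888--2956.

\bibitem{LD} A.R. Legg and P.D. Dragnev, Logarithmic equilibrium on the sphere in the presence of multiple point charges, Constr. Approx. 54 (2021); arXiv:1912.11013.

\bibitem{LuRa} E. Lundberg and K. Ramachandran, Electrostatic skeletons, Ann. Acad. Sci. Fenn. Math. 40 (2015), 397--401.

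\bibitem{ST} E.B. Saff and V. Totik, Logarithmic Potentials with External Fields, Springer, 1997.

\end{thebibliography}

\end{document}
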